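\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathscr L}
\newcommand{\Fc}{\mathscr F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\one}{\mathbf 1}

\title[Multiplicative ergodic theorem for laminations]
{The multiplicative ergodic theorem for laminations:\\
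a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguy\^en's Oseledec theorem for laminations asserts that an integrable
cocycle over leafwise Brownian motion has a holonomy invariant Oseledec
decomposition which does not depend on the path. We show that this
assertion is false, already for smooth cocycles over a closed hyperbolic
surface. Under the same hypotheses we give a short proof of a corrected
theorem, in which a holonomy invariant filtration replaces the invariant
decomposition, and the almost sure limits are uniform in probability. We
also find a necessary and sufficient condition for the original conclusion
to hold in full. The main ingredients are the classical one-sided Oseledec
theorem, Poincar\'e recurrence, L\'evy's zero-one law and the positivity of
the heat kernel.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

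We begin with the classical theorem for a single map. Let $T$ be a Borel map
of a Polish space $\Omega$ which preserves a probability measure. A
\emph{cocycle} over $T$ is a Borel map $\A:\Omega\times\N\to\GL(d,\R)$ such
that $\A(\omega,0)=\mathrm{id}$ and
$\A(\omega,k+n)=\A(T^n\omega,k)\A(\omega,n)$. A basis of $\R^d$ is
\emph{adapted} to a flag if it contains a basis of each subspace of the flag.

\begin{theorem}[Oseledec \cite{Os}; see {\cite[\S1]{Ru}}]\label{t:os}
Suppose that $\log^+\|\A(\cdot,1)^{\pm1}\|$ are integrable. Then the
following holds for all $\omega$ in a Borel set of full measure.
\begin{enumerate}
\item[(i)] For every $v\neq0$ the limit
$\chi(\omega,v):=\lim_n\frac1n\log\|\A(\omega,n)v\|$ exists and is finite.
With $\chi(\omega,0):=-\infty$, the subspaces
$F^c(\omega):=\{v:\chi(\omega,v)\le c\}$, $c\in\R$, are Borel functions of
$\omega$.
\item[(ii)] The limit $\delta(\omega):=\lim_n\frac1n\log|\det\A(\omega,n)|$
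exists. It equals $\sum_j\chi(\omega,e_j)$ for every basis $(e_j)$ adapted to
the flag $(F^c(\omega))_c$.
\end{enumerate}
\end{theorem}

On a lamination the orbits of a map are replaced by Brownian paths in the
leaves, and invariant measures by the harmonic measures of Garnett
\cite{Ga}. Candel \cite{Ca} obtained Lyapunov exponents for cocycles of rank
one in this setting. Nguy\^en \cite{Ng} defined cocycles of any rank. His main
theorem, recalled as Statement~\ref{st} below, asserts that there is a
holonomy invariant decomposition $\R^d=\bigoplus_iH_i(x)$, depending only on
the point $x$, such that along almost every path from $x$ the cocycle expands
$H_i(x)$ uniformly at a rate $\chi_i(x)$.

\emph{This theorem is false as stated, so it cannot be proved at full
strength.} It has been reproduced since, for instance in \cite[\S8]{Ng2}, and
we know of no published correction. We prove three results.

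\begin{itemize}
\item Theorem~\ref{t:counter} gives two counterexamples. One rules out the
uniform convergence along almost every path. The other rules out the
invariance of the summands.
\item Theorem~\ref{t:main} keeps all the hypotheses of \cite{Ng} and changes
the conclusion at these two points only.
\item Theorem~\ref{t:crit} determines the cocycles for which the original
conclusion is true, and proves it for them in full.
\end{itemize}

A filtration which does not depend on the path goes back to Furstenberg--Kifer
\cite[Theorem~3.9]{FK} and Hennion \cite{He}, for products of independent
matrices. Kifer \cite[Chapter~III]{Ki} and Carverhill \cite{Cv} extended it to
random bundle maps and to stochastic flows. The closest result to
Theorem~\ref{t:main} is Nguy\^en's forward filtration
\cite[Theorem~7.3]{Ng}, for ergodic measures and discrete time, which our
examples do not contradict. Its proof takes Chapters 5--7 of \cite{Ng} and
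much of the appendices. It uses a splitting theorem, fibered laminations,
measurable selections and a descending induction on Grassmannians. We replace
all of this by Proposition~\ref{p:01}, whose proof takes half a page.

The subspace of vectors which are almost surely slow, used in that
proposition, is standard; compare the inert subspaces of Eskin and
Lindenstrauss \cite{EL}. It is also classical to study invariant events of a
Markov process by martingale convergence. The device which shortens the proof
is to follow, along the path, the eigenvalues of the expected projection onto
$F^c(\omega)^\perp$. The counterexamples are flat bundles over a surface, whose
Brownian exponents are well known objects \cite{DDu,DaD}.

Section~\ref{s:back} fixes the setting and Section~\ref{s:results} states the
results. Sections~\ref{s:prep} and~\ref{s:filt} contain the tools, and
Section~\ref{s:proofs} the proofs of the theorems. An appendix checks that the
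Wiener measures depend measurably on the starting point. No result of
\cite{Ng} is used.

\section{Background}\label{s:back}

\subsection{Laminations and Standing Hypotheses}
Let $X$ be a locally compact separable metrizable space with a $C^2$
lamination $\Lc$. Let $g$ be a Riemannian metric on the leaves whose
coefficients in flow boxes are Borel, and $C^2$ along plaques. We write $L_x$
for the leaf through $x$ and $\Delta$ for the leafwise Laplacian. A set is
\emph{saturated} if it is a union of leaves. The Standing Hypotheses of
\cite{Ng} are in force throughout:
\begin{itemize}
\item[(H1)] the leaves are complete, with uniformly bounded geometry;
\item[(H2)] $\Delta f$ is bounded for every compactly supported $f$ which is
$C^2$ along plaques, with derivatives continuous on each flow box.
\end{itemize}

\subsection{Brownian motion and harmonic measures}
Let $\Omega$ be the space of continuous paths $\omega:\R^+\to X$ contained in a
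single leaf, with the topology of locally uniform convergence. Its Borel
$\sigma$-algebra is generated by the evaluations $\omega\mapsto\omega(s)$, and
those with $s\le t$ generate a $\sigma$-algebra $\Fc_t$.\footnote{In \cite{Ng}
the $\sigma$-algebra on $\Omega$ is introduced through a covering lamination,
and is identified with the Borel $\sigma$-algebra in \S A.5. We take the latter
as the definition.} Put $\Omega_x:=\{\omega:\omega(0)=x\}$,
$T^t\omega:=\omega(t+\cdot)$ and $T:=T^1$.

Let $W_x$ be the law of Brownian motion on $L_x$ with generator $\Delta$,
started at $x$. Let $\E_x$ be its expectation and
$D_tf(x):=\E_xf(\omega(t))$. We use the following standard facts about a
complete connected manifold of bounded geometry \cite{CC,Hs}. Brownian motion
is defined for all time, its heat kernel is strictly positive, and it lifts to
Brownian motion on the universal cover. It has the Markov property: if $f$ is
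bounded and Borel and $\xi$ is $\Fc_n$-measurable, then
\begin{equation}\label{e:markov}
\E_x\big[f(T^n\omega,\xi)\,\big|\,\Fc_n\big]=\varphi(\omega(n),\xi),
\qquad\text{where }\varphi(y,s):=\E_yf(\cdot,s).
\end{equation}
By Lemma~\ref{l:borel}, $W_x$ is a Borel function of $x$.

Let $\mu$ be a harmonic probability measure on $X$. The only part of the
definition in \cite{Ng} that we need is $\int D_tf\,d\mu=\int f\,d\mu$ for
bounded Borel $f$. Together with \eqref{e:markov}, it shows that $T$ preserves
the probability measure $\bar\mu:=\int W_x\,d\mu(x)$.

\section{Statement of the main results}\label{s:results}

\subsection{Multiplicative cocycles}
In \cite{Ng} time runs over $\N t_0$ or $\R^+$, and the integrability condition
refers to the interval $[0,t_0]$. Replacing $g$ by $g/t_0$ only changes the
unit of time. So we take $t_0=1$ and $\G\in\{\N,\R^+\}$.

\begin{definition}
A \emph{cocycle} on $(X,\Lc)$ is a map $\A:\Omega\times\G\to\GL(d,\R)$, Borel in
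$\omega$, such that
\[
\A(\omega,0)=\mathrm{id},\qquad \A(\omega,s+t)=\A(T^t\omega,s)\A(\omega,t),
\]
and such that $\A(\omega,t)$ depends only on the homotopy class of
$\omega|_{[0,t]}$ in its leaf, with endpoints fixed. It is \emph{integrable} if
there is a $\bar\mu$-integrable Borel function $\Phi:\Omega\to[0,\infty]$ with
\[
\log^+\|\A(\omega,t)^{\pm1}\|\le\Phi(\omega)\qquad\text{for }t\in\G\cap[0,1].
\]
A family of subspaces $U(x)$, defined on a saturated set $Y$, is
\emph{holonomy invariant} if $\A(\omega,t)U(x)=U(\omega(t))$ for all $x\in Y$,
all $\omega\in\Omega_x$ and all $t\in\G$.
\end{definition}

Note that $\A(\cdot,t)$ is $\Fc_t$-measurable, because it does not change when
the path is stopped at time $t$. Limits in $t$ are always taken along $\G$.

\subsection{The original statement}
The First Main Theorem of \cite{Ng} (Theorem~3.7 there, abridged as
Theorem~1.4) claims the following for every integrable cocycle.

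\begin{statement}\label{st}
There is a saturated Borel set $Y$ with $\mu(Y)=1$ on which the following
holds.
\begin{enumerate}
\item[(i)] There are Borel, leafwise constant functions $m$ and
$\chi_1>\dots>\chi_m$.
\item[(ii)] There is a decomposition $\R^d=\bigoplus_{i=1}^{m(x)}H_i(x)$ into
Borel, holonomy invariant, nonzero subspaces such that, for every $x\in Y$ and
$W_x$-almost every $\omega$,
\begin{equation}\label{e:lim}
\lim_{t\to\infty}\frac1t\log\frac{\|\A(\omega,t)v\|}{\|v\|}=\chi_i(x)
\end{equation}
uniformly in $v\in H_i(x)\setminus\{0\}$.
\item[(iii)] For every $x\in Y$, every partition $\{1,\dots,m(x)\}=S\sqcup S'$
into nonempty sets and $W_x$-almost every $\omega$,
\[
\lim_{t\to\infty}\frac1t\log\sin\measuredangle
\big(H_S(\omega(t)),H_{S'}(\omega(t))\big)=0,
\qquad\text{where }H_S:=\bigoplus_{i\in S}H_i .
\]
\end{enumerate}
\end{statement}

\begin{theorem}\label{t:counter}
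Let $X$ be a closed orientable hyperbolic surface, viewed as a lamination with
one leaf, and let $\mu$ be its normalized area. For either choice of $\G$ there
are smooth integrable cocycles $\A$ of rank $3$ and $\A'$ of rank $4$ such that:
\begin{enumerate}
\item[(a)] Statement~\ref{st}(ii) fails for $\A$, even if the $H_i$ are not
required to be invariant;
\item[(b)] Statement~\ref{st}(ii) fails for $\A'$, even if uniformity is dropped
and the exceptional set of paths is allowed to depend on $v$.
\end{enumerate}
\end{theorem}

These examples are compact, smooth and ergodic, so they also contradict
part~(i) of the Second Main Theorem of \cite{Ng}.

\subsection{The corrected theorem}

\begin{theorem}\label{t:main}
Let $\A$ be an integrable cocycle. There is a saturated Borel set $Y$ with
$\mu(Y)=1$ on which the following holds.
\begin{enumerate}
\item[(i)] There are Borel, leafwise constant functions $m$ and
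$\chi_1>\dots>\chi_m$, and Borel, holonomy invariant subspaces
\[
\R^d=V_1(x)\supsetneq\dots\supsetneq V_{m(x)}(x)\supsetneq V_{m(x)+1}(x)=\{0\}.
\]
\item[(ii)] For every $x\in Y$ and every $v\in V_i(x)\setminus V_{i+1}(x)$, the
limit \eqref{e:lim} holds for $W_x$-almost every $\omega$. Moreover
$\frac1t\log\|\A(\omega,t)\|\to\chi_1(x)$ for $W_x$-almost every $\omega$.
\item[(iii)] Let $H_i(x)$ be the orthogonal complement of $V_{i+1}(x)$ in
$V_i(x)$. For every $x\in Y$ and $\varepsilon>0$,
\[
\lim_{t\to\infty}\ \sup_{v\in H_i(x)\setminus\{0\}}
W_x\Big\{\omega:\Big|\frac1t\log\frac{\|\A(\omega,t)v\|}{\|v\|}-\chi_i(x)\Big|
>\varepsilon\Big\}=0 .
\]
\end{enumerate}
\end{theorem}

Thus the decomposition $\R^d=\bigoplus H_i(x)$ satisfies Statement~\ref{st}
with two changes. Invariance holds for the sums $\bigoplus_{j\ge i}H_j$ instead
of the summands. The limit \eqref{e:lim} holds almost surely for each $v$, and
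is uniform in $v$ only in probability. The angle assertion is trivial, since
the $H_i$ are orthogonal. Theorem~\ref{t:counter} shows that neither change can
be undone. If $\mu$ is ergodic, then $m$, $\chi_i$ and $\dim V_i$ are almost
everywhere constant, because they are leafwise constant.

\begin{theorem}\label{t:crit}
With the notation of Theorem~\ref{t:main}, put
$s(x):=\sum_i\chi_i(x)\dim\big(V_i(x)/V_{i+1}(x)\big)$. Statement~\ref{st}
holds for $\A$ if and only if both of the following conditions hold.
\begin{enumerate}
\item[(a)] $\int_Xs\,d\mu=\int_\Omega\log|\det\A(\omega,1)|\,d\bar\mu(\omega)$.
\item[(b)] On a saturated Borel set of full measure, each $V_{i+1}$ has a Borel,
holonomy invariant complement in $V_i$.
\end{enumerate}
\end{theorem}

The proofs of Theorems~\ref{t:main} and~\ref{t:crit} apply equally to
$\GL(d,\mathbb C)$, with Hermitian products.

\subsection{Plan of the proof}
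Theorem~\ref{t:os}, applied to the shift, gives a flag $F^c(\omega)$ which
depends on the path. The central point is that, for almost every $x$, any fixed
vector lies in $F^c(\omega)$ with $W_x$-probability $0$ or $1$. Each vector
then has an almost surely constant exponent, and the filtration consists of the
sublevel sets of this exponent. Positivity of the heat kernel on the universal
cover carries the conclusion from one point to its whole leaf, and gives
holonomy invariance at the same time. The assertions about uniformity and
angles come from Hadamard's inequality.

\section{Preparatory results}\label{s:prep}

From now until the end of \S\ref{ss:crit}, $\A$ is an integrable cocycle.

\subsection{Regular paths}
Apply Theorem~\ref{t:os} to $(\Omega,T,\bar\mu)$. Let $R_0$ be a Borel set of
full measure on which its conclusions hold and on which
$\Phi(T^n\omega)/n\to0$; the last property holds almost everywhere by
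Birkhoff's theorem. Put
\[
R:=\{\omega:T^k\omega\in R_0\text{ for all large }k\}.
\]
This is a Borel set of full measure, and $T^{-1}R=R$. Since
$\A(\omega,n+k)=\A(T^k\omega,n)\A(\omega,k)$, the conclusions of
Theorem~\ref{t:os} hold on all of $R$, with
$F^c(\omega)=\A(\omega,k)^{-1}F^c(T^k\omega)$. For $t\in\G\cap[n,n+1]$,
\[
\big|\log\|\A(\omega,t)v\|-\log\|\A(\omega,n)v\|\big|\le\Phi(T^n\omega),
\]
and the same holds for $\log|\det|$ with the bound $d\,\Phi(T^n\omega)$. So on
$R$ the limits $\chi$ and $\delta$ exist along $\G$.

For $\omega\notin R$ we set $\chi(\omega,v):=0$ if $v\ne0$, and
$\chi(\omega,0):=-\infty$. Then $\chi$ and $F^c=\{v:\chi(\cdot,v)\le c\}$ are
Borel and everywhere defined, and for all $\omega$ and $v$,
\begin{equation}\label{e:equiv}
\chi(T\omega,\A(\omega,1)v)=\chi(\omega,v),\qquad
\A(\omega,1)F^c(\omega)=F^c(T\omega).
\end{equation}
We shall use Hadamard's inequality in the form
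\begin{equation}\label{e:had}
|\det\A(\omega,t)|\,|\det(e_1,\dots,e_d)|\le\prod_{j=1}^d\|\A(\omega,t)e_j\|.
\end{equation}
For $\omega\in R$ it gives $\delta(\omega)\le\sum_j\chi(\omega,e_j)$ for every
basis $(e_j)$.

\begin{lemma}\label{l:unif}
Let $\omega\in R$, $c\in\R$ and $t_k\to\infty$. If $v_k\in F^c(\omega)$,
$v_k\to v$ and $\chi(\omega,v)=c$, then
$\frac1{t_k}\log\|\A(\omega,t_k)v_k\|\to c$.
\end{lemma}

\begin{proof}
Expanding $v_k$ in a basis of $F^c(\omega)$ shows that the upper limit is at
most $c$. Complete $v$ to a basis $(v,e_2,\dots,e_d)$ adapted to the flag of
$\omega$, and apply \eqref{e:had} to $(v_k,e_2,\dots,e_d)$. The determinants of
these families have a nonzero limit. So the lower limit is at least
$\delta(\omega)-\sum_{j\ge2}\chi(\omega,e_j)=c$.
\end{proof}

\subsection{Propagation along a leaf}

\begin{lemma}\label{l:leaf}
Let $E\subset\Omega\times\R^d$ be a Borel set such that $(\omega,v)\in E$ if and
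only if $(T\omega,\A(\omega,1)v)\in E$. Put
$h(x,v):=W_x\{\omega:(\omega,v)\in E\}$. If $h(x,v)=0$, then
$h(\eta(t),\A(\eta,t)v)=0$ for every $\eta\in\Omega_x$ and every $t\in\G$.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde L\to L_x$ be the universal cover. By homotopy invariance
there are matrices $\A(a,b)$, for $a,b\in\widetilde L$, such that
$\A(\omega,t)=\A(\tilde\omega(0),\tilde\omega(t))$ for every lift
$\tilde\omega$ of a path in $L_x$. They satisfy $\A(b,b')\A(a,b)=\A(a,b')$. They
are Borel in $b$, because nearby points can be joined by coordinate segments
which depend continuously on their endpoints.

Fix $a\in\pi^{-1}(x)$ and put $f(b):=h(\pi(b),\A(a,b)v)\ge0$. The Markov
property gives $h(y,w)=\E_y\,h(\omega(1),\A(\omega,1)w)$ for all $y$ and $w$. If
$\tilde p$ is the heat kernel of $\widetilde L$ at time $1$, this means that
\[
f(b)=\int_{\widetilde L}\tilde p(b,b')f(b')\,d\mathrm{Vol}(b')
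\qquad\text{for every }b\in\widetilde L .
\]
Since $f(a)=0$ and $\tilde p>0$, the function $f$ vanishes almost everywhere.
By the same formula it vanishes everywhere. Take $b=\tilde\eta(t)$, where
$\tilde\eta$ is the lift of $\eta$ starting at $a$.
\end{proof}

Taking $E=(\Omega\setminus B)\times\R^d$, we obtain the following for any Borel
set $B\subset\Omega$ with $T^{-1}B=B$ and $\bar\mu(B)=1$:
\begin{equation}\label{e:sat}
\{x:W_x(B)=1\}\text{ is a saturated Borel set of full measure.}
\end{equation}

\section{A zero-one law for the Lyapunov filtration}\label{s:filt}

\begin{proposition}\label{p:01}
Let $F$ be a Borel map from $\Omega$ to the subspaces of $\R^d$, with
$\A(\omega,1)F(\omega)=F(T\omega)$ for all $\omega$. Then
\[
V(x):=\{v\in\R^d:W_x(v\in F)=1\}
\]
is a subspace which is a Borel function of $x\in X$. For $\mu$-almost every $x$,
we have $W_x(v\in F)=0$ for all $v\notin V(x)$.
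\end{proposition}

\begin{proof}
Let $\Pi(\omega)$ be the orthogonal projection onto $F(\omega)^\perp$, and put
$Q(x):=\E_x\Pi$. This is a positive semidefinite matrix, Borel in $x$, and
\[
\langle Q(x)u,u\rangle=\E_x\dist(u,F)^2 .
\]
Hence $V(x)=\ker Q(x)$, which proves the first assertion. Let
$q_1(x)\le\dots\le q_d(x)$ be the eigenvalues of $Q(x)$. For a unit vector $u$ we
have $\dist(u,F)^2\le\one_{\{u\notin F\}}$. So the min-max principle gives
\begin{equation}\label{e:minmax}
q_k(y)\le W_y(U\not\subset F)\qquad
\text{for every $y\in X$ and every subspace $U$ of dimension $k$.}
\end{equation}
Apply Poincar\'e recurrence to the sets $\{\omega:q_k(\omega(0))>r\}$ with $r$
rational. It shows that $\mu$-almost every $x$ satisfies
\begin{equation}\label{e:rec}
q_k(x)\le\limsup_{n\to\infty}q_k(\omega(n))
\qquad\text{for all $k$ and $W_x$-almost every $\omega$.}
\end{equation}

Fix such an $x$ and a vector $v\notin V(x)$. Put $U:=V(x)+\R v$ and
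$k:=\dim U$. Then $q_k(x)>0$, because $k>\dim\ker Q(x)$. Consider the event
$B:=\{\omega:U\not\subset F(\omega)\}$. For every $n$ it is equal to
$\{\omega:\A(\omega,n)U\not\subset F(T^n\omega)\}$. By \eqref{e:markov} and
\eqref{e:minmax},
\[
W_x(B\mid\Fc_n)\ \ge\ q_k(\omega(n))\qquad\text{almost surely.}
\]
By L\'evy's zero-one law the left side tends almost surely to $\one_B$. So
\eqref{e:rec} gives $\one_B\ge q_k(x)>0$ almost surely, that is, $W_x(B)=1$.
Finally $V(x)\subset F$ almost surely, as one sees on a basis of $V(x)$. Hence
$v\notin F$ almost surely.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}\mbox{}

\smallskip
\noindent\textbf{Step 1:} \emph{The set $Y$.}
Call a point $x$ \emph{good} if, for every $v$, the function $\chi(\cdot,v)$ is
$W_x$-almost surely equal to a constant $\bar\chi(x,v)$. By \eqref{e:equiv},
Proposition~\ref{p:01} applies to each $F^c$. So there is a Borel set $Z$ of
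full measure such that $W_x\{\chi(\cdot,v)\le c\}\in\{0,1\}$ for all $x\in Z$,
all $v$ and all rational $c$. Every point of $Z$ is therefore good.

Now apply Lemma~\ref{l:leaf} to the sets $E=\{\chi\neq c\}$, $c\in\R$. If $x$ is
good, then every point of $L_x$ is good, and
\begin{equation}\label{e:hol}
\bar\chi(\eta(t),\A(\eta,t)v)=\bar\chi(x,v)
\qquad\text{for all }\eta\in\Omega_x,\ t\in\G,\ v\in\R^d .
\end{equation}
Define
\[
Y:=\{x:D_1\one_Z(x)=1\text{ and }W_x(R)=1\}.
\]
Since the heat kernel is positive, the first condition says that
$L_x\setminus Z$ has zero volume in $L_x$. It holds almost everywhere, because
$\int D_1\one_Z\,d\mu=1$. Together with \eqref{e:sat}, this shows that $Y$ is a
saturated Borel set of full measure. Each leaf in $Y$ meets $Z$, so all points
of $Y$ are good.

\smallskip
\noindent\textbf{Step 2:} \emph{Assertions (i) and (ii).}
For $x\in Y$ and $c\in\R$ put
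\[
V^c(x):=\{v:\bar\chi(x,v)\le c\}=\{v:W_x(v\in F^c)=1\}.
\]
By Proposition~\ref{p:01} these are subspaces, Borel in $x$. They increase with
$c$, so $\bar\chi(x,\cdot)$ takes at most $d$ values on $\R^d\setminus\{0\}$. Call
them $\chi_1(x)>\dots>\chi_{m(x)}(x)$, and put $V_i(x):=V^{\chi_i(x)}(x)$.

The $\chi_i(x)$ are the jump points of the right-continuous function
$c\mapsto\dim V^c(x)$, and $V_i(x)=V^c(x)$ for all rational $c$ slightly larger
than $\chi_i(x)$. Hence $m$, $\chi_i$ and $V_i$ are Borel. By \eqref{e:hol}, $m$
and $\chi_i$ are leafwise constant and $V_i$ is holonomy invariant. This proves
(i).

Since $W_x(R)=1$, the limit \eqref{e:lim} is almost surely
$\chi(\omega,v)=\bar\chi(x,v)$. The norm of a matrix is comparable to the largest
norm of the images of the vectors of a fixed basis. This proves (ii).

\smallskip
\noindent\textbf{Step 3:} \emph{Assertion (iii).}
Let $x\in Y$ and $c:=\chi_i(x)$. By compactness it suffices to consider
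$t_k\to\infty$ and unit vectors $v_k\in H_i(x)$ converging to some $v\in H_i(x)$.
For $W_x$-almost every $\omega$ we have $\omega\in R$,
$V_i(x)\subset F^c(\omega)$ and $\chi(\omega,v)=c$. By Lemma~\ref{l:unif},
$\frac1{t_k}\log\|\A(\omega,t_k)v_k\|\to c$ almost surely, and hence in
probability. \qed

\subsection{Proof of Theorem~\ref{t:crit}}\label{ss:crit}
For $x\in Y$, apply \eqref{e:had} to a basis adapted to $(V_i(x))_i$. This gives
$\delta(\omega)\le s(\omega(0))$ for $\bar\mu$-almost every $\omega$. Both sides
are bounded in absolute value by $d$ times the Birkhoff average of $\Phi$, so
they are integrable. By Birkhoff's theorem,
$\int\delta\,d\bar\mu=\int\log|\det\A(\omega,1)|\,d\bar\mu$. Therefore (a) is
equivalent to
\begin{equation}\label{e:trace}
\delta(\omega)=s(\omega(0))\qquad\text{for $\bar\mu$-almost every }\omega .
\end{equation}

Suppose that Statement~\ref{st} holds, with subspaces $H_i'$ and exponents
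$\chi_i'$. A sum of vectors with distinct exponents has the largest of these
exponents. So for almost every $\omega$, with $x=\omega(0)$, we have
$\chi(\omega,v)=\chi'_i(x)$ for every $v\ne0$, where $i$ is the first index for
which $v$ has a nonzero component in $H'_i(x)$. The same reasoning applies to
$\bar\chi(x,\cdot)$ at every point where both Statement~\ref{st} and
Theorem~\ref{t:main} hold. Thus $\chi_i'=\chi_i$ and
$V_i=\bigoplus_{j\ge i}H'_j$, which gives (b). Moreover a union of bases of the
$H_i'(x)$ is adapted to the flag of $\omega$, which gives \eqref{e:trace}.

Conversely, assume (a) and (b), and let $H'_i$ be the complements in (b). The
Borel set
\[
B:=\{\omega\in R:\omega(0)\in Y,\ \delta(\omega)=s(\omega(0))\}
\]
satisfies $T^{-1}B=B$ and has full measure. By \eqref{e:sat}, after shrinking $Y$
we may assume that (b) holds on $Y$ and that $W_x(B)=1$ for every $x\in Y$. Fix
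$x\in Y$, and let $(e_j)$ be a union of bases of the $H_i'(x)$. For $W_x$-almost
every $\omega$ we have $\omega\in R$ and
\begin{equation}\label{e:normal}
\chi(\omega,e_j)=\bar\chi(x,e_j)\ \text{ for all }j,\qquad
\delta(\omega)=\sum_j\chi(\omega,e_j).
\end{equation}

Fix such an $\omega$, and let $v\in H'_i(x)\setminus\{0\}$. Then
$\chi(\omega,v)\le\chi_i(x)$. We can replace one of the $e_j\in H_i'(x)$ by $v$
and still have a basis. By \eqref{e:had} and \eqref{e:normal},
$\chi(\omega,v)\ge\chi_i(x)$. So Lemma~\ref{l:unif} applies to every convergent
sequence in the unit sphere of $H_i'(x)$, and \eqref{e:lim} holds uniformly on
that sphere.

It remains to estimate the angles. Let $\xi$ be the exterior product of the
vectors $\A(\omega,t)e_j$ with $e_j\in H'_S(x)$, and $\xi'$ that of the remaining
ones. By invariance they represent $H'_S(\omega(t))$ and $H'_{S'}(\omega(t))$. Let
$\theta_t$ be the angle between these spaces. The ratio
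$\|\xi\wedge\xi'\|/(\|\xi\|\|\xi'\|)$ is the product of the sines of the
principal angles, so it is at most $\sin\theta_t$. Hence
\[
|\det\A(\omega,t)|\,|\det(e_1,\dots,e_d)|=\|\xi\wedge\xi'\|
\le\sin\theta_t\prod_j\|\A(\omega,t)e_j\| .
\]
By \eqref{e:normal}, $\liminf\frac1t\log\sin\theta_t\ge0$. Since
$\sin\theta_t\le1$, the limit is $0$. \qed

\subsection{Proof of Theorem~\ref{t:counter}}
Write $X=\Gamma\backslash\Hy$, where
$\Hy=\{z\in\R^3:z_1^2+z_2^2-z_3^2=-1,\ z_3>0\}$ and
$\Gamma\subset\mathrm{SO}_0(2,1)$. The Standing Hypotheses hold, and $\mu$ is
harmonic. The only saturated set of full measure is $X$.

\smallskip
\noindent\textbf{Step 1:} \emph{Generalities.}
Let $\rho:\Gamma\to\GL(d,\R)$ be a representation. Let $\sigma:\Hy\to\GL(d,\R)$ be
a smooth map with $\sigma(\gamma z)=\rho(\gamma)\sigma(z)$. Then
\begin{equation}\label{e:flat}
(\omega,t)\longmapsto\sigma(\tilde\omega(t))^{-1}\sigma(\tilde\omega(0))
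\end{equation}
does not depend on the lift $\tilde\omega$, and is a smooth cocycle. If $U$ is a
holonomy invariant family for it, then $\sigma(z)U(\Gamma z)$ does not depend on
$z$. This subspace is therefore invariant under $\rho(\Gamma)$.

Put $r_t:=\dist(\tilde\omega(0),\tilde\omega(t))$. The radial part of hyperbolic
Brownian motion satisfies $r_t=\sqrt2\,\beta_t+\int_0^t\coth r_u\,du$, where
$\beta$ is a standard real Brownian motion \cite[\S3.3]{Hs}. Since $\coth\ge1$, we
have $r_t\to\infty$, and then
\begin{equation}\label{e:speed}
r_t/t\to1\qquad\text{almost surely.}
\end{equation}
Also $\Delta\cosh r=2\cosh r$, so $e^{-2t}\cosh r_t$ is a positive
supermartingale. Thus $W_x\{\sup_{t\le1}r_t\ge a\}\le e^2/\cosh a$. The form
$\sigma^{-1}d\sigma$ is $\Gamma$-invariant, hence bounded by a constant $C$.
Integrating along a geodesic, we see that \eqref{e:flat} and its inverse have
norm at most $e^{Cr_t}$. So the cocycle \eqref{e:flat} is integrable.

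\smallskip
\noindent\textbf{Step 2:} \emph{The cocycle $\A$.}
Take $\rho(\gamma)=\gamma$, acting on $\R^3$. This representation is irreducible.
Otherwise, taking a Lorentz orthogonal complement if necessary, we would find an
invariant line. Then $\Gamma$ would preserve a point of $\Hy$, a point at
infinity or a geodesic, which a cocompact group does not do.

The splitting $\R^3=T_z\Hy\oplus\R z$ identifies $\Gamma\backslash(\Hy\times\R^3)$
with $TX\oplus\R$. This bundle is trivial, since $X$ embeds in $\R^3$ with trivial
normal bundle. Give it the direct sum metric and choose a smooth orthonormal
frame. The lift of the frame is a smooth map $\sigma:\Hy\to\GL(3,\R)$ with
$\sigma(\gamma z)=\gamma\sigma(z)$. Moreover $\sigma(z)\in g_z\mathrm O(3)$ for any
$g_z\in\mathrm{SO}_0(2,1)$ sending $o:=(0,0,1)$ to $z$. Let $\A$ be the cocycle
\eqref{e:flat}.

An element of $\mathrm{SO}_0(2,1)$ which moves $o$ by a distance $r$ is a boost
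composed on both sides with rotations. Its singular values are $e^r,1,e^{-r}$.
So $\A(\omega,t)$ has singular values $e^{r_t},1,e^{-r_t}$, and by \eqref{e:speed},
\begin{equation}\label{e:growth}
\frac1t\log\|\A(\omega,t)\|\to1,\qquad
\frac1t\log\|\A(\omega,t)^{-1}\|\to1\qquad\text{almost surely.}
\end{equation}

Suppose that Statement~\ref{st}(ii) holds. By irreducibility and Step~1, $m=1$
and $H_1=\R^3$. Uniform convergence on $\R^3\setminus\{0\}$ then says that the
limits in \eqref{e:growth} are $\chi_1$ and $-\chi_1$. This is a contradiction.

Dropping the invariance of the $H_i$ does not help. The filtration of
Theorem~\ref{t:main} is invariant, hence trivial, so every nonzero vector has
exponent $1$ almost surely. This again forces $m=1$, and (a) is proved.

\smallskip
\noindent\textbf{Step 3:} \emph{The cocycle $\A'$.}
Consider the maps $\kappa$ from $\Gamma$ to row vectors in $\R^3$ such that
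\[
\rho(\gamma):=\begin{pmatrix}1&\kappa(\gamma)\\0&\gamma\end{pmatrix}
\]
is a representation on $\R^4=\R e_0\oplus\R^3$. If $X$ has genus $p\ge2$, the
values of $\kappa$ on the $2p$ standard generators are subject only to three
linear equations, which come from the surface relation. So these maps form a
space of dimension at least $6p-3\ge9$. The graph of a linear form $\ell$ on
$\R^3$ is invariant exactly when $\kappa(\gamma)=\ell\gamma-\ell$ for all $\gamma$,
and such maps form a space of dimension at most $3$. Choose $\kappa$ outside
this space. Then $\R e_0$ has no invariant complement. Since $\R^4/\R e_0$ is
irreducible, the only invariant subspaces are $\{0\}$, $\R e_0$ and $\R^4$.

Choose a smooth compactly supported function $\psi$ on $\Hy$ with
$\sum_\gamma\psi(\gamma^{-1}z)=1$. With $\sigma$ as in Step~2, put
\[
\sigma'(z):=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}z)\,\rho(\gamma)
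\begin{pmatrix}1&0\\0&\sigma(\gamma^{-1}z)\end{pmatrix}
=\begin{pmatrix}1&*\\0&\sigma(z)\end{pmatrix}.
\]
Then $\sigma'(z)$ is invertible and $\sigma'(\gamma z)=\rho(\gamma)\sigma'(z)$. The
corresponding cocycle \eqref{e:flat} has the form
\[
\A'(\omega,t)=\begin{pmatrix}1&*\\0&\A(\omega,t)\end{pmatrix}.
\]

By Step~1, a holonomy invariant decomposition for $\A'$ has a single summand. If
\eqref{e:lim} held almost surely for each fixed $v\neq0$, then
$\A'(\omega,t)e_0=e_0$ would give $\chi_1=0$. Applying \eqref{e:lim} to a basis, we
would get $\frac1t\log\|\A'(\omega,t)\|\to0$ almost surely. This contradicts
\eqref{e:growth}, because $\|\A'\|\ge\|\A\|$. So (b) is proved. \qed

\begin{remark}
The cocycle $\A$ violates condition (a) of Theorem~\ref{t:crit}, and $\A'$
violates condition (b). The first example also shows where the proof in
\cite{Ng} cannot be repaired. Step~1 of \S9.3.1 there asserts that the smallest
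$\chi_i$ equals the smallest Oseledec exponent over the shift. For $\A$ these
numbers are $1$ and $-1$.
\end{remark}

\begin{remark}
The failure is not special to these examples. Let $X$ be any closed connected
manifold with its normalized volume, and suppose that Statement~\ref{st} holds.
Let $J_i(\omega)$ be the logarithm of the Jacobian of $\A(\omega,1)$ on
$H_i(\omega(0))$. Uniform convergence and Birkhoff's theorem give
$\int J_i\,d\bar\mu=\chi_i\dim H_i$. Reversing $\omega|_{[0,1]}$ preserves its law,
by symmetry of the heat kernel. It also inverts $\A(\omega,1)$, and so changes
the sign of $J_i$. Hence $\chi_i=0$. On a closed manifold, then,
Statement~\ref{st} fails for every integrable cocycle with a nonzero Oseledec
exponent.
\end{remark}

\appendix
\section{Measurability of the Wiener measures}

The next lemma is needed even to define $\bar\mu$. The argument is the usual one
for well-posed martingale problems; see \cite[Chapter~6]{SV}.

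\begin{lemma}\label{l:borel}
The space $\Omega$ is Polish, and $x\mapsto W_x$ is a Borel map from $X$ to
$\Prob(\Omega)$.
\end{lemma}

\begin{proof}
A leaf meets a flow box in countably many plaques. So a continuous path lies in
a single leaf if and only if its transverse coordinate is constant on every
compact interval which it maps into a flow box. This is a closed condition in the
Polish space $C(\R^+,X)$.

Using cut-off functions in flow boxes, choose a countable family $\mathscr T$ of
functions as in (H2) with the following property. Every point has a
neighborhood, inside a flow box, on which each leaf coordinate $y_i$ and each
product $y_iy_j$ agrees with a member of $\mathscr T$. For $f\in\mathscr T$ the
function $\Delta f$ is Borel, and it is bounded by (H2). Put
\[
M^f_t(\omega):=f(\omega(t))-\int_0^t\Delta f(\omega(u))\,du .
\]
Let $\mathscr G$ be the set of pairs $(x,P)\in X\times\Prob(\Omega)$ such that
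$P(\Omega_x)=1$ and every $M^f$, $f\in\mathscr T$, is a $P$-martingale. The
martingale property can be tested at rational times and on countable algebras
generating the $\Fc_t$. So $\mathscr G$ is Borel.

By It\^o's formula, $(x,W_x)\in\mathscr G$. Conversely, let $(x,P)\in\mathscr G$.
While the path stays in one of the neighborhoods above, the martingales attached
to $y_i$ and $y_iy_j$ show that its coordinates are continuous semimartingales
with drifts $\Delta y_i\,dt$ and brackets $2g^{ij}\,dt$. By It\^o's formula and
localization, $M^f$ is a local martingale under $P$ for every $f\in C^2(L_x)$.
This property characterizes Brownian motion on $L_x$ \cite[\S\S1.3, 3.2]{Hs}, so
$P=W_x$.

Thus $\mathscr G$ is the graph of $x\mapsto W_x$. A map between Polish spaces
whose graph is Borel is itself Borel \cite[Theorem~14.12]{Ke}.
\end{proof}

\end{document}
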